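\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\aleq}{\lesssim}
\newcommand{\lapthree}{(-\Delta)^{\frac32}}

\title[Regularity for the tangent-point energy]{Critical points of the tangent-point energy have H\"older continuous curvature}
\author{Claude}
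\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed curves in $\R^d$ that are critical, at fixed length, for the tangent-point energy
\[
\TP_q(\gamma)=\iint \left(\frac{2\dist(\gamma(y),\gamma(x)+\R\gamma'(x))}{|\gamma(y)-\gamma(x)|^2}\right)^q|\gamma'(x)|\,|\gamma'(y)|\,dx\,dy,\qquad q>2 .
\]
The Euler--Lagrange equation is a degenerate nonlocal system of third order. Its solutions were known to be of class $C^{1,1-2/q}$, as is every embedded curve of finite energy.

We prove that for every $q>2$ all critical points, and hence the minimizers in all knot classes, are of class $C^{2,\alpha}$. Where the curvature does not vanish they are of class $C^r$ for all $r<q+1$, and they are smooth there if $q$ is an even integer.

The proof freezes the coefficients of the double integral on the diagonal and shows that the resulting commutator has lower order. The frozen system is still degenerate. We treat it by hole-filling, using that its differentiated energy scales like the Dirichlet integral in the plane.
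\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction and statement of main results}

This article is concerned with the Euler--Lagrange equation of the tangent-point energy
\begin{equation}\label{eq:TP}
\TP_q(\gamma):=\int_{\R/\Z}\int_{\R/\Z}\frac{|\gamma'(x)|\,|\gamma'(y)|}{r_\gamma(x,y)^q}\,dx\,dy
\end{equation}
of a closed curve $\gamma:\R/\Z\to\R^d$. Here $d\ge2$, $q>2$, and
\[
r_\gamma(x,y):=\frac{|\gamma(y)-\gamma(x)|^2}{2\dist(\gamma(y),\gamma(x)+\R\gamma'(x))}\in(0,\infty]
\]
is the radius of the circle that is tangent to the curve at $\gamma(x)$ and passes through $\gamma(y)$. Energies of this kind were proposed by Gonzalez and Maddocks \cite{GM99} as a model of self-avoidance. They are now a common tool for computing with embedded curves, see \cite{YSC21}.

Injective curves of finite energy are of class $C^{1,1-2/q}$, by Strzelecki and von der Mosel \cite{SvdM12}. Blatt \cite{B13} showed that an embedded $C^1$-curve, parametrized by arc length, has finite energy if and only if it lies in the Sobolev--Slobodeckij space $W^{2-1/q,q}$. Such a curve need not have a curvature at any point. We ask whether critical points are better.

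\begin{definition}\label{def:crit}
An injective curve $\gamma\in W^{2-1/q,q}(\R/\Z,\R^d)$ with $|\gamma'|\equiv1$ is a \emph{critical knot} if, for some $\lambda\in\R$,
\[
\frac{d}{d\tau}\Big|_{\tau=0}(\TP_q+\lambda\mathcal L)(\gamma+\tau\eta)=0\qquad\forall\eta\in W^{2-1/q,q}(\R/\Z,\R^d).
\]
Here $\mathcal L$ denotes length.
\end{definition}

The derivative in this definition always exists, see \cite{BR15}. Our main result is the following.

\begin{theorem}\label{th:main}
Let $q>2$ and $d\ge2$. There is $\alpha=\alpha(q,d)>0$ such that every critical knot $\gamma$ belongs to $C^{2,\alpha}(\R/\Z,\R^d)$. Its norm in this space is bounded in terms of $q$, $d$, $\lambda$, $\|\gamma\|_{W^{2-1/q,q}}$ and the Lipschitz constant of $\gamma^{-1}$.
\end{theorem}

In particular the set $U:=\{x:\gamma''(x)\neq0\}$ is well defined and open. The equation is nondegenerate on $U$, and there the regularity is limited only by the smoothness of the function $|\cdot|^q$.

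\begin{theorem}\label{th:higher}
Let $q>2$ and let $\gamma$ be a critical knot.
\begin{enumerate}
\item[(a)] We have $\gamma\in C^r_{loc}(U)$ for every $r<q+1$.
\item[(b)] If $q$ is an even integer, then $\gamma\in C^\infty(U)$.
\item[(c)] For any $q>2$, the curve is smooth near every $x\in U$ for which $r_\gamma(x,y)$ and $r_\gamma(y,x)$ are finite for all $y\ne x$.
\end{enumerate}
\end{theorem}

We record two consequences, which are proved in Section~\ref{s:cor}.

\begin{corollary}\label{co:min}
Let $q>2$. In every tame knot class in $\R^3$, each minimizer of $\TP_q$ among curves of unit length is of class $C^{2,\alpha}$ in its arc-length parametrization, and satisfies the conclusions of Theorem~\ref{th:higher}.
\end{corollary}

Such minimizers exist by \cite{SvdM12,BR15}.

\begin{corollary}\label{co:dense}
Every critical knot is of class $C^3$ on an open dense subset of $\R/\Z$. If $q$ is an even integer, it is smooth on an open dense subset.
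\end{corollary}

The closest earlier work is that of Blatt and Reiter \cite{BR15}. They decoupled the exponents in \eqref{eq:TP} and studied the integrands
\[
\dist(\gamma(y),\gamma(x)+\R\gamma'(x))^q\,|\gamma(y)-\gamma(x)|^{-p}.
\]
For $q=2$ and $p\in(4,5)$ the leading part of the equation is linear, and they proved that critical points are smooth. This range contains none of the geometric energies \eqref{eq:TP}, which correspond to $p=2q$. For these the equation degenerates, and the regularity of critical points was left open. To our knowledge no regularity beyond the energy space has been obtained for any $q>2$, even for minimizers.

The picture is similar for other knot energies. Smoothness is known for the M\"obius energy \cite{FHW94,H00,BRS16}, for a family of O'Hara energies \cite{BR13}, and for modified Menger energies \cite{BR15b}. In all of these cases the energy space is a Hilbert space. For degenerate scale-invariant energies, the results of \cite{BRS22,BRSV} give H\"older continuity of the tangent.

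At the level of the tangent $\gamma'$, our equation resembles a fractional $q$-Laplace system of differentiability $1-1/q$, and Theorem~\ref{th:main} is a $C^{1,\alpha}$-estimate for it. For the scalar fractional $p$-Laplacian such estimates were obtained recently, see \cite{GJS25,Z26}. Those results concern an equation with a comparison principle. Here we have a system built from second differences, and no comparison principle is available.

Let us also say what we do not prove. The exponent $\alpha$ is not explicit. We do not decide whether critical knots can have inflection points, or whether they are better than $C^{2,\alpha}$ at such points.

We now describe the strategy. For $f:\R\to\R^k$ set
\begin{equation}\label{eq:Q}
\Q f(x,y):=\frac{f(y)-f(x)-(y-x)f'(x)}{(y-x)^2}.
\end{equation}
On the graph of $f$, the integrand of \eqref{eq:TP} is the $q$-th power of a norm of $\Q f(x,y)$, and this norm depends on $x$ and $y$ through $f'$. Our guiding idea is due to Mengesha, Schikorra and Yeepo \cite{MSY21}. They compare a double integral with kernel $K(x,y)$ to a fractional Laplacian weighted by $K(z,z)$. The difference is a commutator of lower order, and iteration gives a gain of differentiability that does not depend on the H\"older exponent of $K$. Related Schauder estimates are due to Fall \cite{F20}.

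We use this idea twice. In the second use, $f\in C^{2,\alpha}$ is already known and $f''\ne0$. The linearized operator then has a $C^\alpha$-kernel and is compared with $K(z,z)\lapthree$. This gives Theorem~\ref{th:higher}, however small $\alpha$ may be.

Initially the linearized kernel, which is of size $|\Q f|^{q-2}$, has no trace on the diagonal. In the first use we therefore freeze only the norm. This leads to a degenerate system with constant coefficients, for which we prove the following estimate in Section~\ref{s:frozen}.

\begin{theorem}\label{th:frozen}
Let $q>2$ and $k\ge1$. There are $\alpha_0,C>0$, depending only on $q$ and $k$, with the following property. Let $g\in W^{2-1/q,q}(\R,\R^k)$ satisfy
\begin{equation}\label{eq:frozen}
\iint_{\R^2}|\Q g|^{q-2}\Q g\cdot\Q\varphi\,dx\,dy=0\qquad\forall\varphi\in C_c^\infty((-1,1),\R^k),
\end{equation}
and assume that $\fint_{(-\rho,\rho)^2}|\Q g|^q\le1$ for all $\rho\ge1$. Then for each $\rho\in(0,1]$ there is $A_\rho\in\R^k$ with
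\[
|A_\rho|\le C,\qquad\left(\fint_{(-\rho,\rho)^2}|\Q g-A_\rho|^q\right)^{1/q}\le C\rho^{\alpha_0}.
\]
\end{theorem}

The reason for this estimate is that \eqref{eq:frozen} behaves like a system in two dimensions. Differentiating it gives control of
\[
\iint\big|(\partial_x+\partial_y)\big(|\Q g|^{\frac{q-2}2}\Q g\big)\big|^2\,dx\,dy ,
\]
which has the scaling of the planar Dirichlet integral. We can therefore follow Morrey's theory in the plane \cite{M38}, in the form of Widman's hole-filling \cite{W71}. Only one directional derivative is controlled. The other direction is recovered from the special form of \eqref{eq:Q}, in Lemma~\ref{la:poinc}.

Two further ingredients are standard. Difference quotients of $|w|^{(q-2)/2}w$ are familiar from the $p$-Laplacian, see \cite{BI87} and, in the nonlocal case, \cite{BL17}. The passage from frozen to variable coefficients follows the usual scheme for degenerate functionals, see \cite{GM86}.

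Section~\ref{s:prelim} fixes notation, and Section~\ref{s:comm} contains the two commutator estimates. Theorem~\ref{th:frozen} is proved in Section~\ref{s:frozen}. In Section~\ref{s:graph} we write the equation of a critical knot in a graph chart. These results are combined in Section~\ref{s:main}, and the corollaries follow in Section~\ref{s:cor}.

\section{Preliminaries and notation}\label{s:prelim}

We write $A\aleq B$ if $A\le CB$, and $A\approx B$ if $A\aleq B\aleq A$. Throughout,
\[
I_r(z):=(z-r,z+r),\quad S_r(z):=I_r(z)\times I_r(z),\quad h:=y-x,\quad\beta_0:=1-\tfrac2q .
\]
The center is omitted when $z=0$. The first divided difference is $f[x,y]:=(f(y)-f(x))/h$. For functions of one or two variables we set
\[
T_\tau f(x):=f(x+\tau)-f(x),\qquad T_\tau w(x,y):=w(x+\tau,y+\tau)-w(x,y),
\]
and $\partial:=\partial_x+\partial_y$. Thus $T_\tau\Q f=\Q T_\tau f$, and $\partial\Q f=\Q f'$ for $f\in C^2$. We also write $w^*(x,y):=w(y,x)$.

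For $w=\Q f$, direct computation gives
\begin{equation}\label{eq:ids}
w=\int_0^1\frac{f'(x+th)-f'(x)}{h}\,dt,\qquad w+w^*=f'[x,y],\qquad h\,\partial_yw=w^*-w .
\end{equation}
By the first two identities, $\|\Q f\|_{L^q(S_r)}$ is equivalent to the $W^{1-1/q,q}(I_r)$-seminorm of $f'$, and the same holds on $\R$. We put $X:=W^{2-1/q,q}(\R,\R^k)$, and let $X_0(I)$ be the closure of $C_c^\infty(I,\R^k)$ in $X$.

Note that $\Q(Ax^2)=A$ for $A\in\R^k$. The embedding $W^{1-1/q,q}\subset C^{0,\beta_0}$, see \cite[Section 8]{DPV12}, therefore yields by scaling
\begin{equation}\label{eq:morrey}
\osc_{x\in I_r}\big(f'(x)-2Ax\big)\aleq r\left(\fint_{S_r}|\Q f-A|^q\right)^{1/q}.
\end{equation}

For $w\in\R^k$ let $J(w):=|w|^{q-2}w$ and $V(w):=|w|^{(q-2)/2}w$. We use the standard inequalities
\begin{equation}\label{eq:JV}
\begin{gathered}
(J(w)-J(\tilde w))\cdot(w-\tilde w)\approx|V(w)-V(\tilde w)|^2\approx(|w|+|\tilde w|)^{q-2}|w-\tilde w|^2,\\
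|J(w)-J(\tilde w)|\aleq(|w|+|\tilde w|)^{q-2}|w-\tilde w| .
\end{gathered}
\end{equation}
For $A\in\R^k$ and $t\ge0$ let
\[
N_A(t):=|A|^{q-2}t^2+t^q .
\]
This function is convex, and $N_A(\sigma t)\le\sigma^qN_A(t)$ for $\sigma\ge1$. Young's inequality gives
\begin{equation}\label{eq:shift}
N_A(t)\aleq N_B(t)+|A-B|^q,\qquad N_A(|w-\tilde w|)\aleq|V(w)-V(\tilde w)|^2+|w-A|^q .
\end{equation}

A \emph{bump on $I_\rho(z)$} is a function $\varphi\in C_c^\infty(I_\rho(z),\R^k)$ with $|\varphi^{(i)}|\le\rho^{-i}$ for $i=0,1,2$. We need the following form of interior regularity for the operator $\lapthree$, whose symbol is $|\xi|^3$.

\begin{lemma}\label{la:LP}
Let $v\in C_c(\R,\R^k)$, $\beta\in(0,1)$, and let $I'\subset\subset I$ be bounded intervals. Assume that
\[
|\langle\lapthree v,\varphi\rangle|\le\Lambda\rho^{\beta-1}
\]
for all bumps $\varphi$ on intervals $I_\rho(z)\subset I$. Then $\|v\|_{C^{1,\beta}(I')}\aleq\Lambda+\|v\|_{L^\infty}$.
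\end{lemma}

\begin{proof}
For $j\ge1$ the Littlewood--Paley projections of $v$ have the form $P_jv=2^{-3j}\phi_j*\lapthree v$, where $\phi_j=2^j\phi(2^j\cdot)$ and $\phi$ is a Schwartz function. Let $\chi\in C_c^\infty(I)$ be equal to one near $\overline{I'}$, and let $z\in I'$.

The function $\chi\,\phi_j(z-\cdot)$ is a linear combination of scalar bumps at scale $\approx2^{-j}$, whose coefficients have absolute sum $\aleq2^j$. The function $(1-\chi)\phi_j(z-\cdot)$ is bounded in every Schwartz seminorm, uniformly in $j$. The same holds for $\phi'$ and $\phi''$ in place of $\phi$. Hence
\[
\|(P_jv)^{(i)}\|_{L^\infty(I')}\aleq(\Lambda+\|v\|_{L^\infty})\,2^{j(i-1-\beta)},\qquad i=0,1,2 .
\]
The low-frequency part of $v$ is controlled by $\|v\|_{L^\infty}$. Summation over $j$ gives the claim.
\end{proof}

\section{Two commutator estimates}\label{s:comm}

\subsection{Freezing the norm}

Fix $r_0\in(0,\frac12)$ and $\theta\in C_c^\infty(\R,[0,1])$ with $\theta=1$ on $I_{3r_0}$. Let $\M(a,b,c)$ be a symmetric positive definite $k\times k$ matrix that depends smoothly on $a,b,c\in\R^k$. Define
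\begin{equation}\label{eq:G}
\begin{gathered}
G(x,y,a,b,c,w):=\theta(x)\theta(y)\,\big(w\cdot\M(a,b,c)w\big)^{q/2},\\
\G(f):=\iint_{\R^2}G\big(x,y,f'(x),f'(y),f[x,y],\Q f(x,y)\big)\,dx\,dy .
\end{gathered}
\end{equation}
For bounded $a,b,c$ and $i\le2$, the function $\partial_w^iG$ and its derivatives in $a,b,c$ are $O(|w|^{q-i})$. By dominated convergence, for $f,\varphi\in X$,
\[
\delta\G(f)[\varphi]=\iint_{\R^2}\Big(G_w\cdot\Q\varphi+G_a\cdot\varphi'(x)+G_b\cdot\varphi'(y)+G_c\cdot\varphi[x,y]\Big)\,dx\,dy .
\]

Let $f\in X$ and $x_0\in I_{r_0}$. With $a_0:=f'(x_0)$, the Lagrangian frozen at $(x_0,x_0)$ is
\[
G^0(w):=\big(w\cdot\M(a_0,a_0,a_0)w\big)^{q/2}.
\]
We measure the size of $f$, and of a test function $\varphi$, by
\[
M(r):=1+\sup_{\rho\ge r}\left(\fint_{S_\rho(x_0)}|\Q f|^q\right)^{1/q},\qquad[\varphi]_r:=\left(\fint_{S_{2r}(x_0)}|\Q\varphi|^q\right)^{1/q}.
\]
The natural size of $\iint_{S_{2r}(x_0)}G^0_w(\Q f)\cdot\Q\varphi$ is $r^2M(r)^{q-1}[\varphi]_r$. The commutator is smaller by a power of $r$.

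\begin{proposition}\label{pr:comm1}
For $r\le r_0/2$ and $\varphi\in X_0(I_r(x_0))$,
\[
\left|\delta\G(f)[\varphi]-\iint_{\R^2}G^0_w(\Q f)\cdot\Q\varphi\right|\le C\,r^{2+\beta_0/2}M(r)^{q-1}[\varphi]_r .
\]
The constant depends only on $q$, $k$, $r_0$, $\M$ and $\|f\|_X$.
\end{proposition}

\begin{proof}
We translate so that $x_0=0$, and write $M:=M(r)$, $H:=G-G^0$ and $\omega(s):=\min\{1,|s|\}^{\beta_0}$. Since $\Q f\in L^q(\R^2)$, and by \eqref{eq:morrey},
\begin{equation}\label{eq:sizes}
rM\aleq r^{\beta_0},\qquad\|\varphi'\|_{L^\infty}\aleq r[\varphi]_r,\qquad\|\varphi\|_{L^\infty}\aleq r^2[\varphi]_r .
\end{equation}
On $S_\rho$, the values $f'(x)$, $f'(y)$, $f[x,y]$ lie within $C\omega(\rho)$ of $a_0$, and $1-\theta(x)\theta(y)\aleq\omega(\rho)$. For such arguments,
\[
|H_w|\aleq\omega(\rho)|w|^{q-1},\qquad|H_{ww}|\aleq\omega(\rho)|w|^{q-2}.
\]
We have to estimate the integral of
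\[
H_w\cdot\Q\varphi+G_a\cdot\varphi'(x)+G_b\cdot\varphi'(y)+G_c\cdot\varphi[x,y].
\]

\underline{Pairs in $S_{2r}$.} By H\"older's inequality and \eqref{eq:sizes}, these contribute at most
\[
Cr^{2+\beta_0}M^{q-1}[\varphi]_r+Cr^3M^q[\varphi]_r\aleq r^{2+\beta_0}M^{q-1}[\varphi]_r .
\]

\underline{The remaining pairs.} The integrand vanishes unless one variable, say $t$, lies in $I_r$. The other variable $s$ then satisfies $|s|\ge2r$, so $|h|\approx|s|$. By \eqref{eq:ids} and \eqref{eq:morrey},
\[
|\Q f|\aleq\bar w(s):=\min\{M,\omega(s)/|s|\}.
\]
If $t=x$, the integrand equals
\[
-\Big(\frac{H_w}{h^2}+\frac{G_c}{h}\Big)\cdot\varphi(t)+\Big(G_a-\frac{H_w}{h}\Big)\cdot\varphi'(t).
\]
If $t=y$, it equals
\[
\Big(\frac{H_w}{h^2}+\frac{G_c}{h}\Big)\cdot\varphi(t)+G_b\cdot\varphi'(t).
\]
The coefficients of $\varphi(t)$ are $\aleq M^{q-1}\omega(s)/s^2$. Since $\int_{|s|\ge2r}\omega(s)s^{-2}\,ds\aleq r^{\beta_0-1}$, these terms contribute at most $Cr^{2+\beta_0}M^{q-1}[\varphi]_r$.

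Because $\int\varphi'=0$, only the oscillation of the coefficients of $\varphi'(t)$ over $t\in I_r$ matters. As $t$ varies, $f'(t)$ changes by $O(rM)$, by \eqref{eq:morrey}. So does $f[t,s]$, since $\partial_tf[t,s]=\Q f(t,s)$. Consequently $\Q f$ changes by $O(rM/|s|)$. By the mean value theorem and \eqref{eq:sizes}, the oscillation of the coefficients is at most a constant times
\[
r^{\beta_0}\Big(\frac{\bar w(s)^{q-1}}{|s|}+\bar w(s)^q\Big)+rM^{q-1}\frac{\omega(s)}{s^2}.
\]
We have
\[
\int_{|s|\ge2r}\frac{\bar w^{q-1}}{|s|}\,ds\aleq M^{q-1}\log\frac1r,\qquad\int_\R\bar w^q\,ds\le M^{q-1}\int_{|s|\le1}|s|^{\beta_0-1}ds+C\aleq M^{q-1}.
\]
As $\|\varphi'\|_{L^1}\aleq r^2[\varphi]_r$, these terms contribute at most $Cr^{2+\beta_0}\log(1/r)M^{q-1}[\varphi]_r$. This proves the proposition.
\end{proof}

\subsection{Freezing the linearized kernel}

By Plancherel's theorem, for $v,\varphi\in C_c^\infty(\R,\R^k)$,
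\begin{equation}\label{eq:planch}
\iint_{\R^2}\Q v\cdot\Q\varphi=\Gamma\,\langle\lapthree v,\varphi\rangle,\qquad\Gamma:=\int_\R\frac{|e^{it}-1-it|^2}{t^4}\,dt\in(0,\infty).
\end{equation}
If $\varphi$ is a bump on $I_\rho(z)$, then $\int|\Q\varphi(x,x+h)|\,dx\aleq\min\{\rho^{-1},|h|^{-1}\}$. Hence, for $\beta>0$ and $\alpha\ge0$ with $\alpha+\beta<1$,
\begin{equation}\label{eq:bump}
\iint_{\R^2}|\Q\varphi|\,|h|^{\beta-1}(|h|+\rho)^\alpha\aleq\rho^{\alpha+\beta-1}.
\end{equation}
The next estimate is a version, for second differences and in the H\"older scale, of the commutator estimate of \cite{MSY21}.

\begin{proposition}\label{pr:comm2}
Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $I'\subset\subset I$ be bounded intervals. Let $K\in C^{0,\alpha}(\R^2,\R^{k\times k})$ and $v\in C_c^1(\R,\R^k)\cap C^{1,\beta}(I)$. For every bump $\varphi$ on $I_\rho(z)\subset I'$,
\begin{multline*}
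\left|\iint_{\R^2}K\,\Q v\cdot\Q\varphi-\Gamma\,\langle K(z,z)\lapthree v,\varphi\rangle\right|\\
\aleq\rho^{\alpha+\beta-1}\|K\|_{C^{0,\alpha}}\big(\|v\|_{C^{1,\beta}(I)}+\|v\|_{C^1(\R)}\big).
\end{multline*}
\end{proposition}

\begin{proof}
We may assume that $\|K\|_{C^{0,\alpha}}\le1$ and that the bracket on the right is at most one. Where $\Q\varphi\ne0$, one of $x,y$ lies in $I_\rho(z)$. There we have
\[
|K(x,y)-K(z,z)|\aleq(|h|+\rho)^\alpha,\qquad|\Q v|\aleq|h|^{\beta-1}.
\]
The second bound follows from \eqref{eq:ids} if $x,y\in I$. Otherwise $|h|\ge\dist(I',\partial I)$ and $|\Q v|\le2/|h|$. The same bound holds for small mollifications of $v$, so \eqref{eq:planch} extends to $v$ by dominated convergence. The expression to be estimated is therefore $\iint(K(x,y)-K(z,z))\Q v\cdot\Q\varphi$, and \eqref{eq:bump} applies.
\end{proof}

\begin{corollary}\label{co:linear}
Let $\alpha\in(0,1)$ and $0<\beta<\beta_1<1$. Let $K\in C^{0,\alpha}(\R^2,\R^{k\times k})$, with $K(z,z)$ invertible for all $z\in\overline I$. Assume that $v\in C_c^{1,\beta}(\R,\R^k)$ satisfies
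\[
\iint_{\R^2}K\,\Q v\cdot\Q\varphi=\iint_{\R^2}E\cdot\Q\varphi+\int_\R F\cdot\varphi'\qquad\forall\varphi\in C_c^\infty(I,\R^k),
\]
where $|E|\le\Lambda|h|^{\beta_1-1}$ and $|F|\le\Lambda$. Then for $I'\subset\subset I$,
\[
\|v\|_{C^{1,\beta_1}(I')}\aleq\Lambda+\|v\|_{C^{1,\beta}(\R)} .
\]
\end{corollary}

\begin{proof}
For a bump at scale $\rho$, the right-hand side of the equation is $O(\Lambda\rho^{\beta_1-1})$ by \eqref{eq:bump}. Apply Proposition~\ref{pr:comm2} with the exponent $\min\{\alpha,\beta_1-\beta\}$, and invert the matrix $K(z,z)$. Lemma~\ref{la:LP} then improves $\beta$ to $\min\{\beta+\alpha,\beta_1\}$ on any smaller interval. Finitely many repetitions on nested intervals give the claim.
\end{proof}

\section{The frozen equation: Proof of Theorem~\ref{th:frozen}}\label{s:frozen}

In this section $g\in X$, $u:=g'$ and $w:=\Q g$. Constants depend only on $q$ and $k$. For an open set $\Sigma\subset\R^2$ on which $\partial V(w)$ exists in $L^2$, we write
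\[
\mu(\Sigma):=\iint_\Sigma|\partial V(w)|^2 .
\]
Both \eqref{eq:frozen} and $\mu$ are invariant under the scaling $g\mapsto r^{-2}g(r\,\cdot)$, which replaces $w$ by $w(r\,\cdot)$.

If $\ell:\R\to\R^k$ is affine with $\ell'=2A$, and $\psi:=u-\ell$, then \eqref{eq:ids} becomes
\begin{equation}\label{eq:psi}
w-A=\int_0^1\frac{\psi(x+th)-\psi(x)}{h}\,dt,\qquad\psi[x,y]=(w-A)+(w^*-A).
\end{equation}

We begin with a Caccioppoli inequality. It is important that $w$ enters the right-hand side only on an annulus in the $(x,y)$-plane.

\begin{lemma}\label{la:cacc}
Assume that \eqref{eq:frozen} holds for all $\varphi\in C_c^\infty(I_4,\R^k)$. Then $\partial V(w)\in L^2(S_1)$, and for $\ell$, $A$, $\psi$ as above,
\[
\mu(S_1)\aleq\iint_{S_4\setminus S_1}N_A(|w-A|)+\sum_{j\ge2}2^{-j}e_j,\qquad e_j:=\fint_{I_{2^j}}N_A(2^{-j}|\psi|).
\]
\end{lemma}

\begin{proof}
Take cutoff functions $\zeta\in C_c^\infty(I_2,[0,1])$ and $\vartheta\in C_c^\infty(I_3,[0,1])$, with $\zeta=1$ on $I_1$ and $\vartheta=1$ on $I_2$. For $0<\tau<1$ put $\psi_\tau:=\tau^{-1}T_\tau g-\ell$. Then $\Q\psi_\tau=\tau^{-1}T_\tau w$. As $\tau\to0$, we have $\psi_\tau-\psi\to0$ uniformly and in $W^{1-1/q,q}(\R)$.

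\underline{Step 1: the test function.} For a scalar function $\eta$ and any $v$,
\[
\Q(\eta v)=\eta(x)\Q v+\frac{\eta[x,y]v(y)-\eta'(x)v(x)}{h}.
\]
We take $\eta=\zeta^4$ and abbreviate $z:=\zeta(x)$, $D:=\zeta[x,y]$. Then
\[
\eta[x,y]=4z^3D+6z^2hD^2+h\,\omega_0,\qquad\omega_0:=4zhD^3+h^2D^4 .
\]
If $y\notin I_2$, then $D=-z/h$, and so $\omega_0=-3z^2D^2$. Setting $\omega:=\vartheta(y)\omega_0$, we obtain
\begin{equation}\label{eq:leib}
\Q(\zeta^4v)=z^4\Q v+z^2R[v]+\omega\,v(y),
\end{equation}
where
\[
R[v]:=4z\,\frac{Dv(y)-\zeta'(x)v(x)}{h}+3(1+\vartheta(y))D^2v(y).
\]
The quotient in $R[v]$ equals $\zeta'(x)v[x,y]+\Q\zeta\,v(y)$. Therefore:
\begin{itemize}
\item $R[v]$ and $\omega$ vanish on $S_1$;
\item $|R[v]|\aleq|v[x,y]|+|v(y)|$ on $S_4$;
\item $|R[v]|\aleq|v(x)|/|y|+|v(y)|/y^2$ for $x\in I_2$ and $|y|\ge4$;
\item $\omega/h$ is smooth, vanishes for $y\notin I_3$, and $|\partial_x\omega|+|\omega/h|\aleq(1+|x|)^{-3}$.
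\end{itemize}

By density we may test the equations for $g$ and $g(\cdot+\tau)$ with $\zeta^4\psi_\tau$. We subtract them and use \eqref{eq:leib}, \eqref{eq:JV} and Young's inequality. The term containing $z^2R[\psi_\tau]$ is absorbed, and we get
\begin{equation}\label{eq:cacc1}
\iint_{\R^2}z^4\frac{|T_\tau V(w)|^2}{\tau^2}\aleq\iint_{I_2\times\R}\big(|w|+|w+T_\tau w|\big)^{q-2}|R[\psi_\tau]|^2+|Y_\tau|,
\end{equation}
where
\[
Y_\tau:=\iint_{\R^2}\frac{T_\tau J(w)}{\tau}\cdot\omega\,\psi_\tau(y).
\]
Since $R[\psi_\tau]\to R[\psi]$ in $L^q(I_2\times\R)$, the first term on the right of \eqref{eq:cacc1} converges to a multiple of $\iint_{I_2\times\R}|w|^{q-2}|R[\psi]|^2$.

\underline{Step 2: the term $Y_\tau$.} Write $P:=J(w)\in L^{q'}(\R^2)$, and split
\[
T_\tau P=\big(P(x+\tau,y+\tau)-P(x,y+\tau)\big)+\big(P(x,y+\tau)-P(x,y)\big).
\]
In the first part we move the difference onto $\omega$. Its contribution to $Y_\tau$ converges to $-\iint P\cdot\partial_x\omega\,\psi(y)$. Here $P$ may be replaced by $P-J(A)$, because $\int\partial_x\omega\,dx=0$.

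For the second part, \eqref{eq:ids} gives, off the diagonal,
\[
\partial_y(hP)=P+DJ(w)(w^*-w)\in L^{q'}(\R^2).
\]
For almost every $x$, the one-sided limits of $hP$ at $y=x$ thus exist. They vanish, since $P(x,\cdot)\in L^{q'}$. So the formula holds weakly on $\R^2$, and
\begin{align*}
h\,\frac{P(x,y+\tau)-P(x,y)}{\tau}&=\frac{(hP)(x,y+\tau)-(hP)(x,y)}{\tau}-P(x,y+\tau)\\
&\longrightarrow DJ(w)(w^*-w)\qquad\text{in }L^{q'}(\R^2).
\end{align*}
Altogether,
\begin{equation}\label{eq:cacc2}
\limsup_{\tau\to0}|Y_\tau|\aleq\iint_{(\R\times I_3)\setminus S_1}\frac{|\psi(y)|}{(1+|x|)^3}\,(|w|+|A|)^{q-2}\big(|w-A|+|w^*-A|\big).
\end{equation}

\underline{Step 3: summation.} On $S_4\setminus S_1$ put $Z:=|w-A|+|w^*-A|+|\psi(y)|$. By \eqref{eq:psi}, both $|w|^{q-2}|R[\psi]|^2$ and the integrand of \eqref{eq:cacc2} are $\aleq(|A|+Z)^{q-2}Z^2\aleq N_A(Z)$. This region contributes at most $C\iint_{S_4\setminus S_1}N_A(|w-A|)+Ce_2$.

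For the remaining pairs, one variable $t$ lies in $I_3$, and the other satisfies $2^{j-1}\le|s|<2^j$ for some $j\ge3$. Put
\[
Z:=|\psi(t)|+2^{-j}|\psi(s)|+2^{-j}\fint_{I_{2^j}}|\psi| .
\]
Then $|w-A|+|w^*-A|\aleq Z$ by \eqref{eq:psi}, and $|R[\psi]|\aleq2^{-j}Z$ when $t=x\in I_2$. So both integrands are $\aleq2^{-2j}N_A(Z)$. By Jensen's inequality these pairs contribute at most $C2^{-j}(e_2+e_j)$. Summing over $j$ and letting $\tau\to0$ in \eqref{eq:cacc1} proves the lemma.
\end{proof}

The next lemma is a Poincar\'e inequality that involves only the derivative along the diagonal. It does not use the equation. We fix $L:=128$.

\begin{lemma}\label{la:poinc}
Let $\partial V(w)\in L^2(S_L)$. There is an affine function $\ell$ such that, with $A:=\ell'/2$ and $\psi:=u-\ell$,
\begin{gather}
\int_{I_6}N_A(|\psi|)+\iint_{S_4\setminus S_1}N_A(|w-A|)\aleq\mu(S_L\setminus\overline{S_1}),\label{eq:poinc1}\\
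\iint_{S_4}|w-A|^q\aleq\mu(S_L).\label{eq:poinc2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\bar\mu:=\mu(S_L\setminus\overline{S_1})$, and fix $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$.

\underline{Step 1: a linear estimate from distant pairs.} Let $R\in\{6,24\}$ and $Y_R:=(2R,4R)$. Choose a bounded function $\varpi$ on $Y_R$ with $\int\varpi=0$ and $\int y\,\varpi(y)\,dy=1$. For $x\in I_R$ and $\tau\in(0,1)$ we have
\[
T_\tau g(y)-T_\tau g(x)-h\,T_\tau u(x)=h^2\,T_\tau w(x,y).
\]
Integrating against $\varpi(y)$ gives
\[
u(x+\tau)-u(x)=b(\tau)+\varepsilon(x,\tau),\qquad|\varepsilon(x,\tau)|\aleq\int_{Y_R}|T_\tau w(x,y)|\,dy,
\]
where $b(\tau)$ does not depend on $x$. Let $\tilde u(x):=\int\chi(\tau)u(x+\tau)\,d\tau$. Integrating the last identity against $\chi$ and against $\chi'$, we see that $\tilde u-u$ and $\tilde u'$ are both constant up to errors of size $\bar\varepsilon(x):=\int_0^1|\varepsilon(x,\tau)|\,d\tau$. Hence there is an affine function $\ell_R$ with
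\[
|u-\ell_R|\aleq\bar\varepsilon+\int_{I_R}\bar\varepsilon\qquad\text{on }I_R .
\]
By Jensen's inequality, for every $B\in\R^k$,
\begin{equation}\label{eq:linear}
\int_{I_R}N_B(|u-\ell_R|)\aleq\int_0^1\iint_{I_R\times Y_R}N_B(|T_\tau w|)\,dx\,dy\,d\tau .
\end{equation}

\underline{Step 2: the estimate for $\psi$.} The diagonal translates of $I_R\times Y_R$ by $\tau\in(0,1)$ lie in $S_L\setminus\overline{S_1}$. So $\iint_{I_R\times Y_R}|T_\tau V(w)|^2\le\bar\mu$. With $B=0$, \eqref{eq:linear} and \eqref{eq:JV} give
\[
\int_{I_R}|u-\ell_R|^q\aleq\bar\mu,\qquad R\in\{6,24\}.
\]
We take $\ell:=\ell_6$. Comparing $\ell_6$ and $\ell_{24}$ on $I_6$, we get $\int_{I_{24}}|\psi|^q\aleq\bar\mu$. By \eqref{eq:psi}, it follows that $\iint_{I_6\times Y_6}|w-A|^q\aleq\bar\mu$. Now use \eqref{eq:linear} with $R=6$ and $B=A$, together with the second inequality in \eqref{eq:shift}. This gives $\int_{I_6}N_A(|\psi|)\aleq\bar\mu$.

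\underline{Step 3: the estimate for $w$.} For $(x,y)\in S_4$ let $\epsilon:=\operatorname{sign}(x+y)$. The quantity $\max\{|x+\epsilon\tau|,|y+\epsilon\tau|\}$ increases with $\tau\ge0$. So if $(x,y)\notin S_1$, its translates in this direction avoid $\overline{S_1}$. We write
\[
w(x,y)-A=-\int\chi(\tau)\,T_{\epsilon\tau}w(x,y)\,d\tau+\int\chi(\tau)\big(w(x+\epsilon\tau,y+\epsilon\tau)-A\big)\,d\tau .
\]
In the last integral we insert \eqref{eq:psi} and move the difference quotient from $\psi$ to $\chi$. This bounds it by $C\|\psi\|_{L^1(I_6)}$. By Jensen's inequality, for every $B$,
\[
N_B(|w-A|)\aleq\int\chi(\tau)N_B(|T_{\epsilon\tau}w|)\,d\tau+\int_{I_6}N_B(|\psi|).
\]
Take $B=0$ and integrate over $S_4$, respectively $S_4\setminus S_1$. We obtain \eqref{eq:poinc2} and $\iint_{S_4\setminus S_1}|w-A|^q\aleq\bar\mu$. Then take $B=A$ and use \eqref{eq:shift} once more. This completes the proof of \eqref{eq:poinc1}.
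\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frozen}]
By \eqref{eq:morrey} and the normalization,
\begin{equation}\label{eq:growth}
|u-u(0)|\aleq\rho\quad\text{on }I_\rho,\qquad\rho\ge1 .
\end{equation}
Lemma~\ref{la:cacc} at scale $\frac14$, with $\ell\equiv u(0)$, therefore gives $\mu(S_{1/4})\aleq1$. Set
\[
\mathcal D(\rho):=\mu(S_{\min\{\rho,1/4\}}),\qquad\rho>0.
\]

Fix $r\le1/(4L)$, put $r_i:=2^ir$, and let $j_*$ be the largest index with $Lr_{j_*}\le\frac14$. For $0\le i\le j_*$, let $\ell_i$ and $A_i=\ell_i'/2$ be given by Lemma~\ref{la:poinc} at scale $r_i$. We want to apply Lemma~\ref{la:cacc} at scale $r$ with $\ell=\ell_0$. For this we have to estimate
\[
E_j:=\fint_{I_{4r_j}}N_{A_0}\Big(\frac{|u-\ell_0|}{r_j}\Big),\qquad j\ge0 .
\]

Let first $j\le j_*$, and put $\bar\mu:=\mathcal D(Lr_j)-\mathcal D(r)$. By \eqref{eq:poinc1},
\begin{equation}\label{eq:scalei}
\fint_{I_{4r_i}}N_{A_i}\Big(\frac{|u-\ell_i|}{r_i}\Big)\aleq\bar\mu,\qquad0\le i\le j .
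\end{equation}
For $i<j$ let $d_i:=r_i^{-1}\sup_{I_{r_i}}|\ell_{i+1}-\ell_i|$. All norms on affine functions are equivalent, so
\begin{equation}\label{eq:di}
d_i\aleq\fint_{I_{r_i}}\frac{|u-\ell_i|+|u-\ell_{i+1}|}{r_i}.
\end{equation}
Hence $d_i^q\aleq\bar\mu$, and $|A_i-A_0|^q\aleq j^q\bar\mu$ for $i\le j$. By \eqref{eq:shift}, we may replace $N_{A_i}$ by $N_{A_0}$ in \eqref{eq:scalei} if we replace $\bar\mu$ by $(1+j)^q\bar\mu$. Then \eqref{eq:di} gives $N_{A_0}(d_i)\aleq(1+j)^q\bar\mu$. Since $|\ell_j-\ell_0|\aleq r_j\sum_{i<j}d_i$ on $I_{4r_j}$, we conclude that
\[
E_j\aleq(1+j)^{2q}\big(\mathcal D(Lr_j)-\mathcal D(r)\big),\qquad j\le j_* .
\]

Now let $j>j_*$. We have $r_{j_*}\approx1$ and $\mathcal D\aleq1$. So $d_i\aleq1$ for $i<j_*$, and the coefficients of $\ell_{j_*}-u(0)$ are bounded by \eqref{eq:scalei} and \eqref{eq:growth}. Thus $|A_0|\aleq1+j_*$, and $|u-\ell_0|\aleq(1+j_*)r_j$ on $I_{4r_j}$. It follows that $E_j\aleq(1+j)^q$, and
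\[
\sum_{j>j_*}2^{-j}E_j\aleq r^{1/2}.
\]

We insert these bounds and \eqref{eq:poinc1} into Lemma~\ref{la:cacc}, and obtain
\begin{equation}\label{eq:hole}
\mathcal D(r)\le C_1\sum_{j\ge0}2^{-j/2}\big(\mathcal D(2^jLr)-\mathcal D(r)\big)+C_1r^{1/2}.
\end{equation}
After enlarging $C_1$, this holds for all $r>0$. We now fill the hole. For $\sigma\in[0,\frac12)$ let $\kappa(\sigma):=C_1\sum_{j\ge0}2^{-j/2}(2^jL)^\sigma$. By continuity there is $\sigma\in(0,\frac12)$ with $\kappa(\sigma)<1+\kappa(0)$. For $\varrho\in(0,1)$ the number
\[
\Lambda:=\sup_{r\ge\varrho}r^{-\sigma}\mathcal D(r)
\]
is finite. For $\varrho\le r\le1$, \eqref{eq:hole} gives
\[
(1+\kappa(0))\,r^{-\sigma}\mathcal D(r)\le\kappa(\sigma)\Lambda+C_1 .
\]
For $r\ge1$ we have $r^{-\sigma}\mathcal D(r)\aleq1$. So $\Lambda\aleq1$, independently of $\varrho$. That is, $\mathcal D(r)\aleq r^\sigma$.

By \eqref{eq:poinc2}, for $\rho\le1/(4L)$ there is $A_\rho$ with $\fint_{S_\rho}|w-A_\rho|^q\aleq\rho^\sigma$. For larger $\rho\le1$ we take $A_\rho=0$. With $\alpha_0:=\sigma/q$ we have $|A_{\rho/2}-A_\rho|\aleq\rho^{\alpha_0}$, and summation over dyadic scales gives $|A_\rho|\aleq1$.
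\end{proof}

\section{From curves to graphs}\label{s:graph}

Let $\gamma$ be a critical knot, let $k:=d-1$, and fix $s_0\in\R/\Z$. After a rigid motion, $\gamma(s_0)=0$ and $\gamma'(s_0)=e_1$. For all sufficiently small $r_0$, an arc around $\gamma(s_0)$ is the graph of a function on $I_{5r_0}$ with values in $\R^k$. The derivative of this function is obtained from $\gamma'$ by composition with a smooth map and a bi-Lipschitz change of variables. So it lies in $W^{1-1/q,q}$.

We multiply this function by a cutoff that is supported in $I_{5r_0}$ and equals one on $I_{4r_0}$, and call the result $f\in X$. We also fix $\theta\in C_c^\infty(I_{4r_0},[0,1])$ with $\theta=1$ on $I_{3r_0}$.

\begin{lemma}\label{la:graph}
Let $\G$ be as in \eqref{eq:G}, with
\[
\M(a,b,c):=\frac{4\big((1+|a|^2)(1+|b|^2)\big)^{1/q}}{(1+|c|^2)^2}\Big(\mathrm{Id}-\frac{a\otimes a}{1+|a|^2}\Big).
\]
There is a function $\Psi(x,z,a)$, defined near $\{(x,f(x),f'(x)):|x|\le2r_0\}$, such that
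\begin{equation}\label{eq:EL}
\delta\G(f)[\varphi]+\int_\R\big(\Psi_z(x,f,f')\cdot\varphi+\Psi_a(x,f,f')\cdot\varphi'\big)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(I_{2r_0},\R^k)$. The function $\Psi$ is of class $C^r$ for every $r<q$, and it is smooth if $q$ is an even integer. It is smooth near $(0,0,0)$ if $r_\gamma(s_0,s)$ and $r_\gamma(s,s_0)$ are finite for all $s\ne s_0$.
\end{lemma}

\begin{proof}
Define $\eta(s):=(0,\varphi(\gamma_1(s)))$ on the arc, and $\eta:=0$ elsewhere. Then $\eta\in W^{2-1/q,q}$. The curve $\gamma+\tau\eta$ arises from $\gamma$ by replacing the graph of $f$ over $I_{4r_0}$ with the graph of $f+\tau\varphi$.

We regard $\theta$ as a function on the curve, extended by zero. We split the integrand of \eqref{eq:TP} with the weights $\theta(x)\theta(y)$ and $1-\theta(x)\theta(y)$.

Consider two points of the graph, and let $a=f'(x)$, $b=f'(y)$, $c=f[x,y]$, $w=\Q f(x,y)$. The chord between them is
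\[
h\,(1,c)=h\,(1,a)+h^2(0,w).
\]
Its squared length is $h^2(1+|c|^2)$, and its distance from the line $\R(1,a)$ is
\[
h^2\Big(|w|^2-\frac{(a\cdot w)^2}{1+|a|^2}\Big)^{1/2}.
\]
The length elements are $\sqrt{1+|a|^2}$ and $\sqrt{1+|b|^2}$. So the first part of the energy is exactly $\G(f)$.

In the second part, a pair is affected by the variation only if one point lies over $I_{2r_0}$ and the other lies in the support of $1-\theta$. These two pieces of the curve have positive distance. For points $p\neq p'$ and a direction $e$, let
\[
\varrho(p,e,p'):=\frac{2\dist(p',p+\R e)}{|p'-p|^2}.
\]
Up to terms that do not depend on $\tau$, the second part plus $\lambda\mathcal L$ equals $\int_{I_{2r_0}}\Psi(x,f,f')\,dx$, with $f+\tau\varphi$ in place of $f$. Here, with $p=(x,z)$,
\[
\Psi(x,z,a):=\sqrt{1+|a|^2}\left(\lambda+\int_{\R/\Z}(1-\theta)\Big(\varrho\big(p,(1,a),\gamma(s)\big)^q+\varrho\big(\gamma(s),\gamma'(s),p\big)^q\Big)ds\right).
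\]
This proves \eqref{eq:EL}.

Each $\varrho$ in this formula is the length of a vector that depends smoothly on $(x,z,a)$, uniformly in $s$. The function $|\cdot|^q$ is locally of class $C^r$ for $r<q$. It is smooth away from the origin, and smooth everywhere if $q$ is even. Under the last hypothesis of the lemma, both vectors stay away from the origin for $(x,z,a)$ near $(0,0,0)$, by compactness. The assertions on $\Psi$ follow.
\end{proof}

The radius $r_0$, the norm $\|f\|_X$ and the $C^2$-norm of $\Psi$ can be controlled by the quantities listed in Theorem~\ref{th:main}. For $r\ge2$, the arc-length parametrization $\gamma$ is of class $C^r$ near $s_0$ if and only if $f$ is of class $C^r$ near $0$. In that case $\gamma''(s_0)=(0,f''(0))$.

\section{The regularity theory: Proofs of Theorems~\ref{th:main} and \ref{th:higher}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
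We work in the chart of Section~\ref{s:graph}. Fix $x_0\in I_{r_0}$ and $r\le r_0/2$, and use the notation of Proposition~\ref{pr:comm1}. All constants are uniform in $x_0$ and $r$.

\underline{Step 1: comparison with the frozen equation.} Let $\varphi\in X_0(I_r(x_0))$. Since $\Psi\in C^2$, the function $\Psi_z(x,f,f')$ is bounded, and $\Psi_a(x,f,f')$ oscillates by $O(r^{\beta_0})$ on $I_r(x_0)$. By \eqref{eq:sizes} and $\int\varphi'=0$, the terms with $\Psi$ in \eqref{eq:EL} are $O(r^{2+\beta_0}[\varphi]_r)$. Proposition~\ref{pr:comm1} therefore gives
\begin{equation}\label{eq:almost}
\left|\iint_{\R^2}G^0_w(\Q f)\cdot\Q\varphi\right|\aleq r^{2+\beta_0/2}M(r)^{q-1}[\varphi]_r .
\end{equation}

We have $G^0(w)=|Bw|^q$ with $B:=\M(a_0,a_0,a_0)^{1/2}$, and both $B$ and $B^{-1}$ are bounded. Let $g$ minimize the convex and coercive functional $\iint_{\R^2}|B\,\Q g|^q$ over $f+X_0(I_r(x_0))$. Then $Bg$ solves \eqref{eq:frozen} for test functions supported in $I_r(x_0)$. We test this equation and \eqref{eq:almost} with $\varphi:=f-g$. By \eqref{eq:JV},
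\[
\|\Q\varphi\|_{L^q(\R^2)}^q\aleq r^{2+\beta_0/2}M(r)^{q-1}\,r^{-2/q}\|\Q\varphi\|_{L^q(\R^2)} .
\]
Hence
\begin{equation}\label{eq:comp}
\|\Q f-\Q g\|_{L^q(\R^2)}\aleq r^{2/q+\delta}M(r),\qquad\delta:=\frac{\beta_0}{2(q-1)} .
\end{equation}

In particular $\fint_{S_\rho(x_0)}|\Q g|^q\aleq M(r)^q$ for all $\rho\ge r$. So Theorem~\ref{th:frozen} applies to $Bg(x_0+r\,\cdot)/(Cr^2M(r))$. Together with \eqref{eq:comp}, it provides for each $\rho\le r$ a vector $A$ with
\begin{equation}\label{eq:excess}
|A|\aleq M(r),\qquad\left(\fint_{S_\rho(x_0)}|\Q f-A|^q\right)^{1/q}\aleq\left(\Big(\frac\rho r\Big)^{\alpha_0}+\Big(\frac r\rho\Big)^{2/q}r^\delta\right)M(r).
\end{equation}

\underline{Step 2: iteration.} For $r^{1+\delta}\le\rho\le r$ we have $(r/\rho)^{2/q}r^\delta\le r^{\delta\beta_0}\le1$. Thus \eqref{eq:excess} implies
\[
M(r^{1+\delta})\le CM(r).
\]
We iterate this inequality, starting from $r_0/2$. Any radius $r$ is passed after $O(1+\log\log(1/r))$ steps, and $M$ is monotone. So
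\[
M(r)\aleq\big(\log(1/r)\big)^C .
\]
Now take $\rho=r^{1+\delta}$ in \eqref{eq:excess}, and let
\[
\alpha:=\frac{\delta\min\{\alpha_0,\beta_0\}}{2(1+\delta)} .
\]
This number depends only on $q$ and $d$. For all small $\rho$ we obtain
\[
\inf_{A}\left(\fint_{S_\rho(x_0)}|\Q f-A|^q\right)^{1/q}\aleq\rho^\alpha .
\]
By \eqref{eq:morrey}, the function $f'$ lies within $C\rho^{1+\alpha}$ of an affine function on $I_\rho(x_0)$. This holds for all $x_0\in I_{r_0}$ and all small $\rho$. By Campanato's characterization of H\"older spaces, $f'\in C^{1,\alpha}(I_{r_0/2})$, with a corresponding estimate. Since $s_0$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:higher}]
For (a) and (b) let $U_0:=U$. For (c) let $U_0$ be the set of points described there. This set is open. Indeed, near a point of $U$ the function $1/r_\gamma$ is positive for nearby pairs by Theorem~\ref{th:main}, and for the other pairs we use compactness.

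We improve the regularity of $\gamma$ on all of $U_0$ step by step. In each step we use a chart of Section~\ref{s:graph} at a point $s_0\in U_0$, which is so small that its arc lies in $U_0$. Then $f$ has, on all of $\R$, the regularity established so far. Since
\begin{equation}\label{eq:Qsmooth}
\Q f(x,y)=\int_0^1(1-t)f''(x+th)\,dt
\end{equation}
and $f''(0)\ne0$, we may also assume that $\Q f\ne0$ on $\overline{S_{4r_0}}$. We let $I\subset I_{2r_0}$ be a small interval around $0$, over which $\Psi$ has the regularity given by Lemma~\ref{la:graph}.

\underline{Step 1: differentiating the equation.} We eliminate $c=a+hw$ by setting
\[
\tilde G(x,y,a,b,w):=G(x,y,a,b,a+hw,w).
\]
This function is smooth near the relevant arguments, and it has compact support in $(x,y)$. Equation \eqref{eq:EL} reads
\begin{equation}\label{eq:EL2}
\iint_{\R^2}\tilde G_w\cdot\Q\varphi+\int_\R F\cdot\varphi'=0\qquad\forall\varphi\in C_c^\infty(I,\R^k),
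\end{equation}
where $\tilde G$ is evaluated along $f$ and
\[
F(x):=\int_\R\big(\tilde G_a(x,y)+\tilde G_b(y,x)\big)\,dy+\Psi_a(x,f,f')-\int_0^x\Psi_z(t,f,f')\,dt .
\]
Let $K:=\tilde G_{ww}$, evaluated along $f$. By \eqref{eq:Qsmooth} and Theorem~\ref{th:main}, $K\in C^{0,\alpha}(\R^2)$. For $z\in\overline I$, the matrix $K(z,z)$ is the Hessian of $w\mapsto(w\cdot\M w)^{q/2}$ at $w=f''(z)/2\ne0$. It is therefore positive definite.

Suppose that $f\in C^{j+1,\beta}$ for some $j\ge1$ and $\beta\in(0,1)$, and that $\Psi\in C^{j+1}$. Then $\Q f^{(i)}\in C^{0,\beta}$ for $i\le j-1$ by \eqref{eq:Qsmooth}, and $|\Q f^{(j)}|\aleq|h|^{\beta-1}$ by \eqref{eq:ids}. The last bound is locally integrable. We may thus replace $\varphi$ by $\varphi^{(j)}$ in \eqref{eq:EL2} and integrate by parts along the lines $h=\mathrm{const}$. This gives
\begin{equation}\label{eq:diff}
\iint_{\R^2}K\,\Q f^{(j)}\cdot\Q\varphi=-\iint_{\R^2}E_j\cdot\Q\varphi-\int_\R F^{(j)}\cdot\varphi' .
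\end{equation}
Here $E_j:=\partial^j\tilde G_w-K\,\Q f^{(j)}$ has compact support. It is a smooth function of $x$, $y$, of $f^{(i)}(x)$ and $f^{(i)}(y)$ for $i\le j+1$, and of $\Q f^{(i)}$ for $i\le j-1$. Hence $E_j\in C^{0,\beta}$.

The derivatives $\partial^j\tilde G_a$ and $\partial^j\tilde G_b$ have the same structure: a compactly supported $C^{0,\beta}$-coefficient times $\Q f^{(j)}$, plus a compactly supported $C^{0,\beta}$-function. In particular $F^{(j)}$ is bounded on $I$.

\underline{Step 2: the first improvement.} By Theorem~\ref{th:main} and since $q>2$, Step~1 applies with $j=1$ and $\beta=\alpha$. Corollary~\ref{co:linear}, with $v=f'$, shows that $f\in C^{2,\beta}_{loc}(I)$ for every $\beta<1$.

\underline{Step 3: induction.} Let $j\ge1$ and $\sigma\in(0,1)$. Assume that $f\in C^{j+1,\beta}$ for all $\beta<1$, and that $\Psi\in C^{j+1,\sigma}$. For small $\tau>0$ the functions
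\[
v_\tau:=\tau^{-\sigma}T_\tau f^{(j)}
\]
are uniformly bounded in $C^{1,\beta'}(\R)$, where $\beta':=(1-\sigma)/2$. By \eqref{eq:diff}, on a slightly smaller interval they solve
\[
\iint_{\R^2}K\,\Q v_\tau\cdot\Q\varphi=\iint_{\R^2}E^\tau\cdot\Q\varphi+\int_\R F^\tau\cdot\varphi',
\]
where
\[
E^\tau:=-\tau^{-\sigma}\Big((T_\tau K)\,\Q f^{(j)}(x+\tau,y+\tau)+T_\tau E_j\Big),\qquad F^\tau:=-\tau^{-\sigma}T_\tau F^{(j)} .
\]
Since $K,E_j\in C^{0,\sigma}$ have compact support, $|E^\tau|\le C_\beta|h|^{\beta-1}$ for every $\beta<1$, uniformly in $\tau$. The functions $F^\tau$ are uniformly bounded. For the integral part of $F$, this follows from the structure described in Step~1 and from
\[
\tau^{-\sigma}|T_\tau\Q f^{(j)}|=|\Q v_\tau|\aleq|h|^{\beta'-1}.
\]
For the remaining part it follows from $\Psi\in C^{j+1,\sigma}$.

By Corollary~\ref{co:linear}, the $v_\tau$ are uniformly bounded in $C^{1,\beta}$ near $0$, for every $\beta<1$. In particular
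\[
|T_\tau T_\tau f^{(j+1)}|\aleq\tau^{\sigma+\beta}\qquad\text{near }0 .
\]
By the characterization of H\"older spaces through second differences, $f\in C^{j+2,\sigma'}$ near $0$ for all $\sigma'<\sigma$.

\underline{Conclusion.} By Lemma~\ref{la:graph}, the hypothesis on $\Psi$ in Step~3 holds whenever $j+1+\sigma<q$. Starting from Step~2 and inducting on $j$, we obtain $\gamma\in C^r_{loc}(U)$ for all $r<q+1$. This is (a). In cases (b) and (c) the function $\Psi$ is smooth, so the induction continues for all $j$.
\end{proof}

\section{Proof of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{co:min}]
Let $\gamma$ be a minimizer, parametrized by arc length. By \cite{B13} it lies in $W^{2-1/q,q}$. This space embeds in $C^1$, and knot classes are open in $C^1$. So for $\eta\in W^{2-1/q,q}$ and small $\tau$, the curve $\gamma+\tau\eta$ lies in the same knot class as $\gamma$.

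We have $\TP_q(t\gamma)=t^{2-q}\TP_q(\gamma)$ for $t>0$. Hence the function $\tau\mapsto(\mathcal L^{q-2}\TP_q)(\gamma+\tau\eta)$ has a minimum at $\tau=0$. So $\gamma$ is a critical knot with $\lambda=(q-2)\TP_q(\gamma)$, and Theorems~\ref{th:main} and \ref{th:higher} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:dense}]
By Theorem~\ref{th:main} the set $U$ is open, so $(\R/\Z)\setminus\partial U$ is open and dense. On $U$ we apply Theorem~\ref{th:higher}, noting that $q+1>3$. On the complement of $\overline U$ we have $\gamma''=0$, so $\gamma$ is locally affine there.
\end{proof}

\end{document}
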